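\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Exact Fibonacci oscillators in the Debye model:\\ the specific heat separates deformation from impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solids whose normal modes are $(q_1,q_2)$-deformed Fibonacci oscillators, using the exact spectrum in place of the linear one adopted in earlier work. For the Debye solid we obtain the exact $T^3$ law and sharp bounds on its Debye temperature, which increases with $q_1$ and $q_2$, contrary to the linear prediction. Our main result concerns a solid with finitely many species of oscillators, each with an unknown frequency spectrum. We prove that the specific heat on any interval of temperatures determines the number of species, every pair $\{q_1,q_2\}$, every concentration and every partial frequency spectrum. Thus no rearrangement of frequencies by impurities can compensate for a change of deformation. At high frequencies the theorem needs all moments of the spectra to be finite, and we show that no finite order suffices.
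\end{abstract}

\section{Introduction}

Deformed oscillator algebras \cite{ac,bie,mac} give solvable models with unequally spaced levels, and they have been applied widely in statistical mechanics. The Fibonacci oscillators \cite{cj,arik} form a family with two parameters $q_1$ and $q_2$. It contains the Arik--Coon oscillator ($q_1=1$), the Biedenharn--Macfarlane oscillator ($q_1q_2=1$) and the Tamm--Dancoff oscillator ($q_1=q_2$).

The vibrations of a harmonic solid decompose into independent normal modes. Impurities alter the masses and force constants, and hence the distribution of frequencies, but each mode keeps its equally spaced levels. This distribution can be recovered from the specific heat, as shown by Montroll and Lifshitz \cite{mon,lif} and, in other forms, by Chen and by Dai, Xu and Dai \cite{chen,dai}. In these inversion results there is one kind of oscillator, and it is known in advance.

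Marinho, Brito and Chesman applied deformed oscillators to the Debye model, first with one parameter \cite{mbc0} and then with two \cite{mbc1,mbc2}. In \cite{mbc1,mbc2} the energy is replaced by an expression linear in the quantum number. The outcome is an ordinary Debye solid with a rescaled Debye temperature. They interpreted the deformation as an impurity effect and suggested that $q_1$ and $q_2$ describe two distinct kinds of disorder. Their formula cannot test this suggestion, because $q_1$, $q_2$ and the Debye frequency enter it through a single number.

For a single mode, some effects of the nonlinear spectrum are known. The specific heat of a $q$-oscillator decays like $1/\ln T$ \cite{manko}. Partition functions of exponentially growing spectra contain log-periodic terms, which come from complex poles of their Mellin transforms \cite{fgd,tierz,eis,ez}. We use that technique in Lemma~\ref{lem1}.

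Here we treat the model of \cite{mbc1} exactly (Theorem~\ref{th1}) and solve its inverse problem, with the oscillators and the frequencies both unknown and with any finite number of species present (Theorem~\ref{th2}). The main idea is that the Mellin transform of the \emph{logarithm} of the partition function has branch cuts, which no frequency spectrum can cancel. Theorem~\ref{th3} shows that the high-frequency hypothesis is needed. To our knowledge the uniqueness statement is new even for one species.

\section{Algebra and exact spectrum of the Fibonacci oscillators}

Let $q_1,q_2>0$. The algebra is symmetric in the two parameters, so we put
\[
a=\max(q_1^2,q_2^2),\qquad b=\min(q_1^2,q_2^2),
\]
and call $(a,b)$ the \emph{type} of the oscillator. The ladder operators satisfy $c^\dagger c=[N]$ and $cc^\dagger=[N+1]$, with the basic number
\begin{equation}
[n]=\frac{a^n-b^n}{a-b}=\sum_{i=0}^{n-1}a^ib^{n-1-i}.
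\end{equation}
The Hamiltonian $\frac12\hbar\omega(cc^\dagger+c^\dagger c)$ has eigenvalues
\begin{equation}\label{levels}
E_n=\hbar\omega\left(\tfrac12+e_n\right),\qquad e_n=\frac{[n]+[n+1]-1}{2},\qquad e_0=0,\quad e_1=\frac{a+b}{2}.
\end{equation}
In \cite{mbc1,mbc2}, $e_n$ is replaced by $n\ln(a/b)/(a-b)$, the tangent to $[n]$ at $n=0$. We keep \eqref{levels} and define
\begin{equation}
z(x)=\sum_{n\ge0}e^{-xe_n},\qquad L(x)=\ln z(x),\qquad K(s)=\int_0^\infty L(x)\,x^{s-1}dx .
\end{equation}
One mode has heat capacity $k_Bx^2L''(x)$, where $x=\beta\hbar\omega$ and $\beta=1/k_BT$.

If $a\le1$ and $b<1$, then $[n]\le1/(1-b)$. The partition function diverges and there is no thermal state. We therefore consider only the remaining types: the \emph{harmonic} type $a=b=1$, for which $K(s)=\Gamma(s)\zeta(s+1)$, and the \emph{deformed} types $a>1$.

We need some elementary bounds. As $x\to\infty$, $z(x)=1+O(e^{-e_1x})$. As $x\to0$, $z(x)\sim1/x$ for the harmonic type. For a deformed type $\ln e_n\sim n\ln a$, so $z(x)\sim\ln(1/x)/\ln a$. Thus $K$ is holomorphic for $\re s>0$, and $L(x/2)-L(x)$ is bounded. Convexity of $L$ gives $-xL'(x)\le2[L(x/2)-L(x)]\le C$, and so
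\[
\left|\frac{z(x+iy)}{z(x)}-1\right|\le-|y|\,L'(x)\le C\,\frac{|y|}{x}.
\]
Hence $L$ is holomorphic in a sector about the positive axis. There it is $O(1+|\ln|x||)$ and exponentially small at infinity. By Cauchy's estimates the same bounds hold for $xL'$ and $x^2L''$ on the positive axis.

\section{Exact $(q_1,q_2)$-deformed Debye solid}

With the Debye distribution $3\omega^2d\omega/\omega_D^3$ on $(0,\omega_D]$ and $\theta_D=\hbar\omega_D/k_B$, the specific heat per atom is
\begin{equation}
c_V(T)=9k_B\left(\frac{T}{\theta_D}\right)^3\int_0^{\theta_D/T}x^4L''(x)\,dx .
\end{equation}
Two integrations by parts give $\int_0^\infty x^4L''dx=12K(3)$. Up to terms exponentially small as $T\to0$, we obtain
\begin{equation}\label{T3}
c_V=\frac{12\pi^4k_B}{5}\left(\frac{T}{\Theta}\right)^3,\qquad \Theta=\theta_D\left(\frac{\pi^4}{45K(3)}\right)^{1/3}.
\end{equation}

\begin{theorem}\label{th1}
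The Debye temperature $\Theta$ is strictly increasing in $q_1$ and in $q_2$. If $a^2+ab+b^2\ge a+b+1$, in particular if $q_1,q_2\ge1$, then
\begin{equation}\label{bounds}
\frac{q_1^2+q_2^2}{2}\le\frac{\Theta}{\theta_D}<\left(\frac87\right)^{1/3}\frac{q_1^2+q_2^2}{2}.
\end{equation}
Both constants are optimal, and the upper bound holds for every type.
\end{theorem}

\begin{proof}
For $n\ge1$, $e_n$ is strictly increasing in each parameter, so $K(3)$ is strictly decreasing. From $L(x)>\ln(1+e^{-e_1x})$ we get $K(3)>\frac78\,\pi^4/(45e_1^3)$, which is the upper bound.

The condition on $a,b$ says that $e_2\ge2e_1$. For $b<a$,
\[
e_{n+2}-2e_{n+1}+e_n=\frac{(a+1)(a-1)^2a^n-(b+1)(b-1)^2b^n}{2(a-b)},
\]
and this is nonnegative for all $n$ once it is so for $n=0$. The case $a=b\ge1$ follows by letting $a\downarrow b$. Hence $e_n\ge ne_1$ and $K(3)\le\pi^4/(45e_1^3)$, with equality for the harmonic type. Finally, if $a\to\infty$ with $b=1$, then $e_n/e_1\to\infty$ for $n\ge2$. By dominated convergence the upper constant is approached.
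\end{proof}

The two sides of \eqref{bounds} differ by less than $4.6\%$. The linear spectrum gives instead
\[
\frac{\Theta_{\rm lin}}{\theta_D}=\frac{\ln(a/b)}{a-b}=\int_0^1\frac{du}{ua+(1-u)b},
\]
which is strictly \emph{decreasing} in both parameters.

As an illustration, take iron ($\theta_D=470$ K) with the parameters used in \cite{mbc1}. For $(q_1,q_2)=(1,1.4)$ one has $\Theta_{\rm lin}\approx329$ K, close to zinc, whereas $695\ {\rm K}<\Theta<728$ K. For $(0.2,1.8)$ one has $\Theta_{\rm lin}\approx645$ K, whereas $770\ {\rm K}<\Theta<806$ K. In the range $q_1=1$, $q_2<1$, also used there, the exact Hamiltonian has no thermal state.

\section{$(q_1,q_2)$-deformed solid with impurities}

The coefficient in \eqref{T3} is one number, so it cannot distinguish a deformation from a shift of frequencies. We now show that the function $c_V(T)$ can.

A \emph{solid} will be a finite list of distinct types $(a_j,b_j)$, one of which may be harmonic, together with nonzero positive measures $\mu_j$ on $(0,\infty)$ whose masses add up to one. The measure $\mu_j$ is the frequency spectrum of species $j$, and its mass is the concentration of that species among the modes. The specific heat per atom is
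\begin{equation}\label{cv}
c_V=3k_B\beta^2F''(\beta),\qquad F(\beta)=\sum_j\int L_j(\beta\hbar\omega)\,d\mu_j(\omega).
\end{equation}
We assume that
\begin{equation}\label{H}
\int\omega^{-\delta}d\mu_j<\infty\ \text{ for some }\delta>0,\qquad
\int\omega^{r}d\mu_j<\infty\ \text{ for all }r>0 .
\end{equation}
This holds whenever there is a maximal frequency and $\mu_j((0,\omega])$ vanishes like some power of $\omega$. It covers the Debye and Einstein spectra. By the min--max principle, it is preserved under any disorder that changes masses and spring constants by factors bounded above and away from zero. The $\mu_j$ may overlap and need not have densities.

\begin{theorem}\label{th2}
Suppose that two solids satisfy \eqref{H} and have equal specific heats on a set of temperatures with an accumulation point in $(0,\infty)$. Then they contain the same types, and for each type their frequency spectra are equal.
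\end{theorem}

We deduce this from the following independence property.

\begin{proposition}\label{prop}
Let $K_1,\dots,K_p$ belong to distinct types, and let $m_1,\dots,m_p$ be holomorphic in the half-plane $\re s<\delta$, where $\delta>0$. If
\begin{equation}\label{rel}
\sum_j m_j(s)K_j(s)=0\qquad(0<\re s<\delta),
\end{equation}
then every $m_j$ vanishes identically.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th2}]
By the sector bounds of Section 2, the functions $F$ of the two solids are real analytic. Their difference therefore has zero second derivative on $(0,\infty)$. It tends to zero as $\beta\to\infty$, so it vanishes.

List the types occurring in either solid, and let $\nu_j$ be the difference of the two spectra of type $j$, an absent spectrum being zero. Taking the Mellin transform in $\beta$ gives \eqref{rel} with $m_j(s)=\int(\hbar\omega)^{-s}d\nu_j$. By \eqref{H}, these functions are holomorphic in a common half-plane $\re s<\delta$, so they vanish. On the imaginary axis $m_j$ is the Fourier transform of $\nu_j$ in the variable $\ln\hbar\omega$. Hence $\nu_j=0$.
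\end{proof}

To prove Proposition~\ref{prop} we find the singularities of $K$. For a deformed type put $\ell=\ln a$ and $\Omega=2\pi/\ell$. We can write $e_n=A(\varepsilon_n-\varepsilon_0)$, with a constant $A>0$ and
\begin{equation}
\varepsilon_n=\begin{cases}
a^n-Bb^n,\quad B=\dfrac{1+b}{1+a}, & b<a,\ b\ne1,\\[2mm]
a^n, & b=1,\\[1mm]
(n+\gamma)a^n,\quad\gamma=\dfrac{a}{1+a}, & b=a .
\end{cases}
\end{equation}
Let $Z(x)=\sum_{n\ge0}e^{-x\varepsilon_n}$ and $\K(s)=A^sK(s)$. Since $L(x/A)=\ln Z(x)+\varepsilon_0x$, for any real $t_0$ we have
\begin{equation}\label{lap}
\K(s)=\int_{t_0}^\infty\ln Z(e^{-t})\,e^{-st}dt+\text{a function holomorphic for }s\ne-1 .
\end{equation}
We write $\langle f\rangle$ for the mean of an $\ell$-periodic function and $\hat f(k)=\langle fe^{-ik\Omega t}\rangle$ for its Fourier coefficients. With $\gamma_E$ Euler's constant, define
\begin{equation}
P(t)=\frac\ell2-\gamma_E+\sum_{k\ne0}\Gamma(ik\Omega)e^{ik\Omega t},\qquad w(t)=t+P(t).
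\end{equation}
The function $P$ is real analytic. Its least period is $\ell$, because $\hat P(1)\ne0$. Poisson summation gives
\begin{equation}\label{wprime}
w'(t)=\sum_{k\in\Z}\Gamma(1+ik\Omega)e^{ik\Omega t}=\ell\sum_{n\in\Z}e^{n\ell-t}\exp(-e^{n\ell-t})>0 .
\end{equation}

\subsection{Oscillators with $q_1\ne q_2$}

Put $\rho=1-\ln b/\ln a$ if $b\ne1$, and $\rho=\infty$ if $b=1$. Then $\rho>0$, $\rho\ne1$, and the pair $(a,\rho)$ determines the type. Let $\Lambda$ be the set of numbers $n+m\rho$ with integers $n,m\ge0$. When $b=1$, only $m=0$ is kept, here and below.

\begin{lemma}\label{lem1}
For every $R>0$, as $t\to\infty$,
\begin{equation}\label{logZ}
\ln Z(e^{-t})=\ln\frac{w(t)}{\ell}+\sum_{\lambda\in\Lambda,\ 0<\lambda\le R}e^{-\lambda t}\sum_{r\ge0}\frac{U_{\lambda,r}(t)}{w(t)^r}+O(e^{-Rt}).
\end{equation}
The sums are finite and the $U_{\lambda,r}$ are smooth and $\ell$-periodic. Every $U_{\lambda,0}$ is constant. For $\lambda\le\rho$ every $U_{\lambda,r}$ is constant, with the exception, when $\rho<\infty$, of $V=U_{\rho,1}$. This function satisfies $\hat V(k)\ne0$ for all $k\ne0$.
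\end{lemma}

\begin{proof}
The binomial expansion, used as for $q$-zeta functions \cite{kkw,tierz}, gives for $\re s>0$
\begin{equation}\label{mel}
\int_0^\infty Z(x)x^{s-1}dx=\sum_{m\ge0}\frac{B^m}{m!}\,\frac{\Gamma(s+m)}{1-a^{-s-m\rho}} .
\end{equation}
Choose $\psi\in(0,\pi/2)$ with $\cos\psi>B$. Rotating the contour in Euler's integral shows that $|\Gamma(\xi+iy)|\le\Gamma(\xi)(\cos\psi)^{-\xi}e^{-\psi|y|}$ for $\xi>0$. We use this for large $m$, and Stirling's formula for the finitely many other $m$. It follows that the series is meromorphic in the plane, and that $\sum_mB^m|\Gamma(s+m)|/m!$ decays exponentially in vertical strips. The denominators are bounded away from zero on the lines $\im s=(k+\frac12)\Omega$, and on each line $\re s=-R'$ with $R'\notin\Lambda$. We may therefore shift the Mellin inversion contour to $\re s=-R'$, with $R'$ slightly larger than $R$.

The nonreal poles $-m\rho+ik\Omega$ are simple and the real poles are at most double. The residues on the imaginary axis add up to $w(t)/\ell$. Writing $t=w-P$ in the other residues, we find
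\begin{equation}\label{Zexp}
\ell Z(e^{-t})=w+\sum_{0<\lambda\le R}e^{-\lambda t}\,(\alpha_\lambda w+V_\lambda)+O(e^{-Rt}),
\end{equation}
with constants $\alpha_\lambda$ and smooth periodic $V_\lambda$. For $0<\lambda<\rho$, the line $\re s=-\lambda$ carries at most a simple real pole, so $\alpha_\lambda=0$ and $V_\lambda$ is constant. On $\re s=-\rho$ only the denominator with $m=1$ vanishes, and
\[
\hat V_\rho(k)=B\,\Gamma(1-\rho+ik\Omega)-\alpha_\rho\Gamma(ik\Omega)\qquad(k\ne0).
\]
If $\rho$ is not an integer, then $\alpha_\rho=0$ and this is nonzero. If $\rho\ge2$ is an integer, put $\Pi(\xi)=(\xi-1)\cdots(\xi-\rho+1)$, so that $\Gamma(1-\rho+\xi)=\Gamma(\xi)/\Pi(\xi)$. Then $\alpha_\rho=B/\Pi(0)$ and
\[
\hat V_\rho(k)=B\,\Gamma(ik\Omega)\left(\frac1{\Pi(ik\Omega)}-\frac1{\Pi(0)}\right)\ne0,
\]
because $|\Pi(ik\Omega)|>|\Pi(0)|$.

Now factor $w$ out of \eqref{Zexp} and expand the logarithm in powers of $\sum e^{-\lambda t}(\alpha_\lambda+V_\lambda/w)$. This gives \eqref{logZ}, and $U_{\lambda,0}$ is a polynomial in the $\alpha$'s. A product of $r\ge2$ factors with total exponent $\lambda\le\rho$ involves only exponents below $\rho$, so it is a constant times $e^{-\lambda t}w^{-r}$. In particular $U_{\rho,1}=V_\rho$.
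\end{proof}

For $\lambda=0$ and for $\lambda>0$ respectively, define
\begin{equation}\label{phi}
\varphi_0(\tau,t)=\frac{1-e^{-\tau P(t)}}{\tau},\qquad
\varphi_\lambda(\tau,t)=e^{-\tau P(t)}\sum_{r\ge1}U_{\lambda,r}(t)\frac{\tau^{r-1}}{(r-1)!}.
\end{equation}
Their Fourier coefficients in $t$, denoted $\varphi_{\lambda,k}(\tau)$, are entire functions of $\tau$.

\begin{lemma}\label{lem2}
The function $\K$ continues holomorphically to the half-plane $\re s>-R$ cut along the segments $ik\Omega-[0,R)$, $k\in\Z$. For $k\ne0$ and $u\in(0,R)\setminus\Lambda$, its jump across the cut at $ik\Omega-u$ is
\[
-2\pi i\sum_{\lambda<u}\varphi_{\lambda,k}(u-\lambda).
\]
Near $s_0=ik\Omega\ne0$ it has the form $h_1(s)\ln(s-s_0)+h_2(s)$ with $h_1,h_2$ holomorphic.
\end{lemma}

\begin{proof}
For $t>\max|P|$, Frullani's and Euler's integrals give
\[
\ln w=\ln t+\int_0^\infty\varphi_0(\tau,t)e^{-\tau t}d\tau,\qquad
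\sum_{r\ge1}\frac{U_{\lambda,r}}{w^r}=\int_0^\infty\varphi_\lambda(\tau,t)e^{-\tau t}d\tau .
\]
Insert these in \eqref{logZ} and truncate the integrals at $\lambda+\tau=R$. The additional error is $O(e^{-Rt})$. The truncated expression is locally integrable on $[0,\infty)$, so we can use it in \eqref{lap} with $t_0=0$. The error has a transform holomorphic for $\re s>-R$. The transforms of $\ln(t/\ell)$ and $U_{\lambda,0}e^{-\lambda t}$ are singular only on $(-\infty,0]$. Apart from these terms, $\K(s)$ equals
\[
\sum_{k\in\Z}\ \sum_{\lambda\le R}\int_\lambda^R\frac{\varphi_{\lambda,k}(u-\lambda)}{s-ik\Omega+u}\,du .
\]
The numerators decay rapidly in $k$, uniformly in $u$, because $\varphi_\lambda$ is smooth. This gives the continuation, and the Plemelj formula gives the jump. Near $s_0=ik\Omega$ only the integral with this $k$ and with $\lambda=0$ is singular. Subtracting $\varphi_{0,k}(s_0-s)$ from its numerator shows that it equals $-\varphi_{0,k}(s_0-s)\ln(s-s_0)$ plus a holomorphic function.
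\end{proof}

\subsection{Oscillators with $q_1=q_2$}

Here the factor $n+\gamma$ in the levels produces a singularity of a different kind.

\begin{lemma}\label{lem3}
Let $a=b>1$. Then $\K$ continues holomorphically across every point $i\xi$ with $0<\xi<\Omega$. As $\sigma\downarrow0$,
\begin{equation}\label{osc}
\K(i\Omega+\sigma)=\mathrm{const}+|\Gamma(i\Omega)|^2(\ell\sigma)^{i\Omega}+o(1).
\end{equation}
In particular $\K(i\Omega+\sigma)$ stays bounded and has no limit.
\end{lemma}

\begin{proof}
Let $f_\eta(v)=\exp[-(1+\eta v)a^v]$. For real $\theta$, $\re\eta\ge0$ and $|\eta|\le1$, define
\[
\Phi(\eta,\theta)=\sum_{n\ge0}f_\eta(n-\theta)+\sum_{n<0}\big[f_\eta(n-\theta)-1\big]-\theta .
\]
We have $|f_\eta(v)|\le\exp(-a^v)$ for $v\ge0$ and $|f_\eta(v)-1|\le C(1+|v|)a^v$ for $v\le0$. Derivatives in $\eta$ and $v$ also decay exponentially in both directions. So $\Phi$ is smooth up to the boundary, and holomorphic in $\eta$ in the interior. Shifting $n$ shows that it has period $1$ in $\theta$. By \eqref{wprime}, $\partial_\theta\Phi(0,\theta)=P'(\ell\theta)$, so the first Fourier coefficient of $\Phi(0,\cdot)$ is $\Gamma(i\Omega)/\ell$.

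Change variables by $e^{t}=(y+\gamma)a^y$ and put $\eta=1/(y+\gamma)$. Then $\exp(-e^{-t}\varepsilon_n)=f_\eta(n-y)$, and therefore $Z(e^{-t})=y+\Phi(\eta,y)+O(ya^{-y})$. Fix $y_0>1+2\sup|\Phi|$ and expand
\[
\ln\Big[1+y^{-1}\Phi\big(\tfrac{1}{y+\gamma},\theta\big)\Big]=\sum_{k\in\Z}G_k(y)e^{2\pi ik\theta}.
\]
The $G_k$ are holomorphic for $\re y\ge y_0$, with $|G_k(y)|\le C(1+k^2)^{-1}|y|^{-1}$ and $G_1(y)=\Gamma(i\Omega)/(\ell y)+O(|y|^{-2})$. Absorb $\ln y$ into $G_0$. By \eqref{lap}, up to a function holomorphic for $\re s>-1$,
\[
\K(s)=\sum_{k\in\Z}\int_{y_0}^\infty G_k(y)\Big(\ell+\frac1{y+\gamma}\Big)(y+\gamma)^{-s}e^{-\ell(s-ik\Omega)y}dy .
\]
Turn the $k$th contour vertically upwards if $k\Omega>\im s$, and downwards if $k\Omega<\im s$. The exponential then decays and the other factors grow at most polynomially. Hence the whole sum continues holomorphically to the strip $0<\im s<\Omega$, and the sum over $k\ne1$ continues to $0<\im s<2\Omega$.

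At $s=i\Omega+\sigma$ the term $k=1$ is
\[
\int_{y_0}^\infty\big[\Gamma(i\Omega)y^{-1-i\Omega}+O(y^{-2})\big](y+\gamma)^{-\sigma}e^{-\ell\sigma y}dy,
\]
where the bracket does not depend on $\sigma$. The $O(y^{-2})$ part has a limit as $\sigma\downarrow0$. In the other part, replacing $(y+\gamma)^{-\sigma}$ by $1$ costs $O(\sigma\ln^2\sigma)$. The series for the incomplete gamma function gives
\[
\int_{y_0}^\infty y^{-1-i\Omega}e^{-\ell\sigma y}dy=\Gamma(-i\Omega)(\ell\sigma)^{i\Omega}+\frac{y_0^{-i\Omega}}{i\Omega}+O(\sigma),
\]
and \eqref{osc} follows.
\end{proof}

\subsection{Separation of the species}

\begin{proof}[Proof of Proposition~\ref{prop}]
Absorb $A_j^{-s}$ into $m_j$, so that \eqref{rel} reads $\sum m_j\K_j=0$, with $\K=K$ for the harmonic type. Discard the types with $m_j\equiv0$, and suppose that some type remains.

\medskip\noindent\emph{Step 1: no remaining type has $a=b>1$.}
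Otherwise, give the label $1$ to the type of this kind with the largest $a$, and put $s_0=i\Omega_1$. The other types of this kind have $\Omega_j>\Omega_1$, so their $\K_j$ are holomorphic at $s_0$ by Lemma~\ref{lem3}. The same is true for the harmonic type. Dividing the relation by $m_1$ and using Lemma~\ref{lem2}, we obtain
\[
\K_1(s_0+\sigma)=g_1(\sigma)\ln\sigma+g_2(\sigma),
\]
with $g_1,g_2$ meromorphic at $0$. As $\sigma\downarrow0$, such a function either converges or tends to infinity in modulus. This contradicts \eqref{osc}.

\medskip\noindent\emph{Step 2: relations along the cuts.}
The harmonic type cannot remain alone, since $K\not\equiv0$. Let $a>1$ be the largest remaining $a_j$, and let $I$ be the set of types with $a_j=a$. They share $\ell$, $\Omega$, $P$ and $w$, and their $\rho_j$ are distinct. Fix $R>0$ larger than all finite $\rho_j$.

Every other deformed type has $\Omega_j/\Omega>1$. When this ratio is rational, let $n_j\ge2$ be its numerator in lowest terms. Put
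\[
M=2\prod_j n_j,\qquad S=1+M\Z .
\]
An element $k\in S$ is nonzero and is divisible by no $n_j$. So only the types in $I$ can be singular on the line $\im s=k\Omega$.

The strip $-R<\re s<\delta$ with all cuts removed is connected, and the relation continues to it. The $m_j$ have no jumps. For $k\in S$, Lemma~\ref{lem2} therefore gives
\[
\sum_{\lambda<u}\Psi_\lambda(u)=0,\qquad
\Psi_\lambda(u)=\sum_{j\in I}m_j(ik\Omega-u)\,\varphi^{(j)}_{\lambda,k}(u-\lambda),
\]
for all but finitely many $u\in(0,R)$. Here $\lambda$ runs over $\bigcup_{j\in I}\Lambda_j$, and $\varphi^{(j)}_\lambda=0$ if $\lambda\notin\Lambda_j$. Each $\Psi_\lambda$ is holomorphic for $\re u>-\delta$. Passing the values of $\lambda$ in increasing order, we see that each $\Psi_\lambda$ with $\lambda<R$ vanishes on an interval, and hence identically. Thus
\begin{equation}\label{key}
\sum_{j\in I}m_j(s)\,\varphi^{(j)}_{\lambda,k}(ik\Omega-\lambda-s)=0\qquad(k\in S,\ \lambda<R,\ \re s<\delta).
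\end{equation}

If $I$ has one element, take $\lambda=0$ and $k=1$. Since $\varphi_{0,1}(0)=\Gamma(i\Omega)\ne0$, its $m_j$ vanishes, a contradiction. So $I$ has at least two elements, and the smallest of their $\rho_j$ is finite. Give that type the label $1$, and write $\rho=\rho_1$.

\medskip\noindent\emph{Step 3: elimination of the $m_j$.}
By Lemma~\ref{lem1} and \eqref{phi},
\[
\varphi^{(j)}_\rho(\tau,t)=e^{-\tau P(t)}\big[\delta_{j1}V(t)+\pi_j(\tau)\big]\qquad(j\in I),
\]
where the $\pi_j$ are polynomials with constant coefficients. Choose $d\ge1$ larger than their degrees. Introduce the entire functions
\[
D_k(\sigma)=\big\langle e^{\sigma P-ik\Omega w}\big\rangle,\qquad
H_k(\sigma)=\big\langle Ve^{\sigma P-ik\Omega w}\big\rangle .
\]
Take $\lambda=\rho$ and $\sigma=s+\rho$ in \eqref{key}. On the open set where $m_1(s)\ne0$ we obtain
\[
H_k(\sigma)=p_\sigma(k)D_k(\sigma)\quad(k\in S),\qquad
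p_\sigma(k)=-\sum_{j\in I}\frac{m_j(s)}{m_1(s)}\,\pi_j(ik\Omega-\sigma).
\]
As a polynomial in $k$, $p_\sigma$ has degree less than $d$, so its divided differences of order $d$ vanish. For distinct $k_0,\dots,k_d\in S$ it follows that
\begin{equation}\label{dd}
\sum_{r=0}^dH_{k_r}(\sigma)\prod_{l\ne r}\frac{D_{k_l}(\sigma)}{k_r-k_l}=0 .
\end{equation}
The left side is entire, so \eqref{dd} holds for every complex $\sigma$.

At $\sigma=ik_0\Omega$ we have $D_{k_0}=\langle e^{-ik_0\Omega t}\rangle=0$ and $H_{k_0}=\hat V(k_0)\ne0$. Only the term $r=0$ survives, so one of $D_{k_1},\dots,D_{k_d}$ vanishes there. Since $k_1,\dots,k_d$ were arbitrary, we conclude that \emph{for each $k_0\in S$, at most $d-1$ of the numbers}
\begin{equation}\label{few}
D_{k_0+n}(ik_0\Omega)=\big\langle e^{-ik_0\Omega t-in\Omega w(t)}\big\rangle,\qquad n\in M\Z,
\end{equation}
\emph{are nonzero.}

\medskip\noindent\emph{Step 4: this fails for large $k_0$.}
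By \eqref{wprime}, $w$ has a real analytic inverse $\vartheta$, and $\vartheta(v)-v$ is $\ell$-periodic. The numbers \eqref{few} are the Fourier coefficients $\hat g(n)$ of
\[
g(v)=e^{-ik_0\Omega\vartheta(v)}\vartheta'(v).
\]
Parseval's identity gives
\[
\sum_{n\in M\Z}|\hat g(n)|^2=\frac1M\sum_{h=0}^{M-1}\big\langle g(v+h\ell/M)\,\overline{g(v)}\big\rangle .
\]
The mean with $h=0$ is $\langle\vartheta'^2\rangle\ge1$. For $0<h<M$, the analytic function $\vartheta(v+h\ell/M)-\vartheta(v)$ is not constant. If it were, it would equal its mean $h\ell/M$, and $P$ would have the period $h\ell/M<\ell$. So it is piecewise strictly monotone, and by the Riemann--Lebesgue lemma the terms with $h\ne0$ tend to zero as $k_0\to\infty$. Hence
\begin{equation}\label{mass}
\liminf_{k_0\to\infty}\sum_{n\in M\Z}|\hat g(n)|^2\ge\frac1M .
\end{equation}

On the other hand, van der Corput's lemma \cite[Ch.~VIII]{stein} states that
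$|\int e^{i\phi}\chi|\le CQ^{-1/2}(\sup|\chi|+\int|\chi'|)$
on any interval where the real phase satisfies $|\phi''|\ge Q$. The phase in $\hat g(n)$ has second derivative $-k_0\Omega\vartheta''$, independently of $n$. The function $\vartheta''$ is analytic and not identically zero, so it has finitely many zeros in a period. Remove neighbourhoods of these zeros of total length $\epsilon$ and apply the lemma to the rest. This gives
\[
\sup_n|\hat g(n)|\le C\epsilon+C_\epsilon k_0^{-1/2},
\]
so $\sup_n|\hat g(n)|\to0$. By Step 3 the sum in \eqref{mass} has at most $d-1$ nonzero terms, so it tends to zero along $S$. This contradiction completes the proof.
\end{proof}

\subsection{Role of the frequency cutoff}

A Debye cutoff makes all positive moments finite. That part of \eqref{H} cannot be reduced to moments of bounded order.

\begin{theorem}\label{th3}
For every $r>0$ there are two different solids with the same specific heat at all temperatures, whose spectra have finite moments of every real order up to $r$.
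\end{theorem}

\begin{proof}
Fix $a>1$ and an integer $R>r$. Consider the types with $b<a^{1-R}$, for which $\rho>R$, and write $\tilde L_b(x)=L_b(x/A_b)$. By Lemma~\ref{lem1}, up to $O(e^{-Rt})$ the functions $\tilde L_b(e^{-t})-\ln(w/\ell)$ lie in the finite-dimensional space spanned by $e^{-nt}w^{-h}$, $0\le h\le n\le R$.

Take two sufficiently large disjoint finite sets $X,Y$ of such values of $b$. There are then nonzero real vectors $(\xi_b)_{b\in X}$ and $(\eta_b)_{b\in Y}$, each with sum zero, such that
\[
f=\sum_{b\in X}\xi_b\tilde L_b,\qquad g=\sum_{b\in Y}\eta_b\tilde L_b
\]
are $O(x^R)$ as $x\to0$. Both decay exponentially at infinity. By Proposition~\ref{prop}, neither is identically zero.

In the variable $v=A_b\hbar\omega$, measured in a fixed unit of energy, define the signed measures
\[
d\nu_b=\xi_b\,g(1/v)\frac{dv}{v}\quad(b\in X),\qquad d\nu_b=-\eta_b\,f(1/v)\frac{dv}{v}\quad(b\in Y).
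\]
They have finite absolute moments of every order below $R$, and their masses add up to zero. Moreover
\[
\sum_b\int L_b(\beta\hbar\omega)\,d\nu_b=\int_0^\infty f(\beta v)g(1/v)\frac{dv}v-\int_0^\infty g(\beta v)f(1/v)\frac{dv}v=0,
\]
by the substitution $v\to1/(\beta v)$. The positive parts of the $\nu_b$ and their negative parts, divided by their common total mass, define two different solids with the same function $F$.
\end{proof}

\subsection{Thermal conductivity and impurities}

In the kinetic approximation \cite{zim}, each mode contributes to the thermal conductivity its heat capacity times one third of the product of its speed and mean free path. If the speed and mean free path do not depend on temperature, then
\begin{equation}
\kappa(T)=k_B\sum_j\int(\beta\hbar\omega)^2L_j''(\beta\hbar\omega)\,W_j(\omega)\,d\mu_j(\omega)
\end{equation}
with positive weights $W_j$. A common constant weight gives the proportionality between $\kappa$ and $c_V$ used in \cite{mbc1}. The proof of Theorem~\ref{th2} did not use the normalization of the measures. So, provided the measures $W_j\mu_j$ satisfy \eqref{H}, $\kappa(T)$ on any interval determines all the types and all the $W_j\mu_j$.

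Consider now a doping process that changes the frequencies, or the temperature-independent mean free paths, in any way compatible with \eqref{H}. It cannot reproduce a change of $\{q_1,q_2\}$ in $c_V$ or in $\kappa$ on any interval of temperatures. If instead a dopant is modelled by deformed modes added to a harmonic host, then $c_V$ determines the dopant's two parameters, its concentration and its spectrum, together with the spectrum of the host.

\section{Conclusions}

With its exact spectrum, the Fibonacci--Debye solid keeps the $T^3$ law, but its Debye temperature moves in the direction opposite to the linear prediction. The exact model also carries much more information than the linear one. The specific heat determines both deformation parameters and the frequency spectrum of every species in a finite mixture. This confirms that $q_1$ and $q_2$ are two independent thermodynamic parameters, as proposed in \cite{mbc1}, up to their interchange. It also shows that neither is equivalent to impurities that only redistribute frequencies.

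These results concern independent modes and exact data. We have not proved a stability estimate. The amplitude $|\Gamma(i\Omega)|^2=\pi/(\Omega\sinh\pi\Omega)$, on which the proof relies, is very small for weak deformation, and the accuracy needed to recover the parameters from measurements remains an open question.

\end{document}
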